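\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\tw}{\tau_{WC}(\mathcal{F}_{n,K_k-\mathrm{fac}},1)}

\begin{document}

\title[Waiter-Client Clique-Factor Game: A Short Proof]{Waiter-Client Clique-Factor Game:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a large multiple of $k$. In the $k$-clique-factor game, Waiter repeatedly offers two unclaimed edges of $K_n$, Client keeps one of them, and the other goes to Waiter. Write $\tw$ for the number of rounds Waiter needs to force a $K_k$-factor among Client's edges. Dvo\v{r}\'ak proved that
$$2^{k/3-o(k)}n\leq\tw\leq 2^k\frac nk+C(k).$$
We give a short proof of this theorem. The lower bound comes from a single union bound, and in the stronger form $2^{k/2-4}n$. A separate argument shows that the exponent $k/2$ is best possible.
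\end{abstract}

\maketitle

\section{Introduction}

In a positional game, two players share out the elements of a board, and one asks who wins and how quickly. The books of Beck \cite{beckbook} and of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{hkss} give an account of the subject.

We are concerned with the \textit{unbiased Waiter-Client games}, which go back to Beck \cite{beck}, played on the edges of $K_n$. In every round Waiter selects two unclaimed edges. Client takes one, which we colour red, and Waiter receives the other, which we colour blue. Waiter wins as soon as some member of a given family $\mathcal F$ is entirely red. The least number of rounds within which she can be sure of winning is denoted by $\tau_{WC}(\mathcal F,1)$.

Clemens et al.\ \cite{clemens} estimated this quantity for a number of spanning structures. Let $\mathcal{F}_{n,K_k-\mathrm{fac}}$ be the family of \textit{$K_k$-factors}, that is, of unions of $n/k$ vertex-disjoint $k$-cliques. For $k=3$, their upper bound and a matching lower bound of Dvo\v{r}\'ak \cite{triangle} show that the game takes $\frac76n+o(n)$ rounds. They also asked about large $k$, and for this case Dvo\v{r}\'ak \cite{dvorak} obtained the following.

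\begin{thm}[Dvo\v{r}\'ak]\label{oldthm}
For suitable functions $n_0(k)$ and $C(k)$, every multiple $n\geq n_0(k)$ of $k$ satisfies
$$2^{k/3-o(k)}n\leq\tw\leq 2^k\frac nk+C(k),$$
where the $o(k)$ term does not depend on $n$.
\end{thm}

Our main aim is to give a simple proof of Theorem \ref{oldthm}. The proof also yields a lower bound of the form $2^{k/2-o(k)}n$, which was proposed in \cite{dvorak} as the next target.

\begin{thm}\label{mainthm}
For every $k\geq2$ there are $n_0(k)$ and $C(k)$ such that every multiple $n\geq n_0(k)$ of $k$ satisfies
$$2^{k/2-4}n\leq\tw\leq 2^k\frac nk+C(k).$$
\end{thm}

From \cite{dvorak} we keep the random strategy for Client, and the observation that Waiter loses a factor $1/2$ in probability whenever connectivity identifies an edge as belonging to the factor before it is coloured. In \cite{dvorak}, this is applied to one clique at a time, explored from a root vertex. That requires discarding the vertices of high degree, proving an extremal lemma to find a good root, and encoding the exploration by positions in neighbourhoods. Even the best root may account for only about two thirds of the edges of its clique.

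We avoid these three steps by treating the whole factor at once. We guess only the \textit{set of rounds} in which its earliest spanning forest is claimed, and this guess identifies every other edge of the factor in advance. Specifying some edges of a clique by the times at which they were played is a device from the work of Feige, Gamarnik, Neeman, R\'acz and Tetali \cite{feige} on finding one clique by edge queries (see also \cite{csoka}), where the specified edges form a matching. Our forest is the one produced by Kruskal's algorithm \cite{kruskal}.

It was suspected in \cite{dvorak} that the upper bound in Theorem \ref{oldthm} is close to the truth. As a complement, we show that it is the lower bound in Theorem \ref{mainthm} which has the right exponent.

\begin{thm}\label{sharpthm}
For every $k\geq2$ there are $n_1(k)$ and $C_1(k)$ such that every multiple $n\geq n_1(k)$ of $k$ satisfies
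$$\tw\leq k^32^{k/2}n+C_1(k).$$
\end{thm}

The two bounds in Theorem \ref{mainthm} are proved in sections \ref{seclower} and \ref{secupper}, and these sections alone give Theorem \ref{oldthm}. Section \ref{secsharp} contains the proof of Theorem \ref{sharpthm}, and section \ref{secconclusion} discusses what is left open.

\section{Lower bound}\label{seclower}

Fix a deterministic strategy with which Waiter always wins within $T$ rounds, and let Client decide each round by tossing a fair coin. Set
$$m=(k-1)\frac nk,\qquad r=\binom k2\frac nk-m=\Big(\frac k2-1\Big)m.$$
Thus a spanning tree in each clique of a $K_k$-factor uses $m$ edges in total, and leaves $r$ edges unused.

Let $I\subset\{1,\dots,T\}$ have size $m$. Call an edge offered in round $t$ \textit{$I$-predicted} if its endpoints are joined by a path of red edges, all claimed in rounds that belong to $I$ and precede $t$. Denote by $S(I)$ the event that:
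\begin{itemize}
\item at least $r$ of the edges offered during the game are $I$-predicted;
\item every $I$-predicted edge becomes red.
\end{itemize}

\begin{claim}\label{someI}
However the game goes, $S(I)$ occurs for some $I$.
\end{claim}

\begin{proof}
Let $H$ be a red $K_k$-factor at the end of the game. Go through the edges of $H$ in the order in which they were claimed, and keep an edge unless its endpoints are already joined by a path of kept edges. The kept edges form a spanning tree in each clique of $H$, so there are $m$ of them. Let $I$ be the set of rounds in which they were claimed. As each round produces one red edge, $|I|=m$, and the red edges from the rounds in $I$ are exactly the kept edges.

By construction, the other $r$ edges of $H$ are $I$-predicted. Moreover, the endpoints of any $I$-predicted edge lie in the same component of $H$. This component is a red clique, so the edge is red.
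\end{proof}

\begin{claim}\label{eachI}
For each fixed $I$, we have $\mathbb P(S(I))\leq2^{-r}$.
\end{claim}

\begin{proof}
Call a round a \textit{test} if an $I$-predicted edge is offered in it, and say that the test is \textit{passed} if no such edge becomes blue. Which of the two offered edges are $I$-predicted is determined before Client tosses his coin. So, conditionally on the earlier rounds, a test is passed with probability $1/2$ if one of the two edges is $I$-predicted, and with probability $0$ if both are.

Hence, if $p_j$ is the probability that at least $j$ tests take place and the first $j$ are passed, then $p_0=1$ and $p_j\leq p_{j-1}/2$. On $S(I)$ all tests are passed, and there are at least $r$ of them, since distinct red edges come from distinct rounds. Therefore $\mathbb P(S(I))\leq p_r\leq 2^{-r}$.
\end{proof}

By Claim \ref{someI}, Claim \ref{eachI} and the union bound,
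$$1\leq\binom Tm2^{-r}\leq\Big(\frac{eT}{m}\,2^{1-k/2}\Big)^m.$$
Since $m\geq n/2$, we get $T\geq 2^{k/2}\frac{m}{2e}\geq2^{k/2-4}n$. This is the lower bound in Theorem \ref{mainthm}.

\section{Upper bound}\label{secupper}

Here we use the three-stage strategy of \cite{dvorak}, which is based on that of Clemens et al.\ \cite{clemens}. Our only change is to record the bound on blue edges in the lemma below. Thanks to it, the vertices touched in the first stage need no separate treatment.

Call a set of vertices \textit{clean} if no edge inside it has been claimed.

\begin{lemma}\label{halving}
Let $l\geq1$ and let $U$ be a clean set of at least $2^l-1$ vertices. In fewer than $2^l$ rounds played inside $U$, Waiter can force a red $l$-clique $Q\subset U$ such that every edge she offers meets $Q$, and every vertex of $U\setminus Q$ has at most one blue edge to $Q$. In particular, $U\setminus Q$ stays clean.
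\end{lemma}

\begin{proof}
We use induction on $l$. For $l=1$, any vertex will do. For $l\geq2$, Waiter picks $v\in U$ and offers, in pairs, $2^l-2$ edges from $v$ to other vertices of $U$. This takes $2^{l-1}-1$ rounds, and the red edges lead to a clean set $U'$ of $2^{l-1}-1$ vertices. She then obtains an $(l-1)$-clique $Q'\subset U'$ by induction, and sets $Q=Q'\cup\{v\}$.

Fewer than $2^l$ rounds were played, and all the offered edges meet $Q$. A vertex of $U'\setminus Q$ has a red edge to $v$ and at most one blue edge to $Q'$. Any other vertex of $U\setminus Q$ has no claimed edge to $Q'$.
\end{proof}

Put $L=2^k$, and let $n\geq2^{2kL}$ be a multiple of $k$. Waiter plays as follows.

\medskip

\textbf{Stage I.} She applies Lemma \ref{halving} to the whole vertex set to get a red clique $R$ on $2kL$ vertices. The vertices outside $R$ form a clean set, and each has at most one blue edge to $R$.

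\medskip

\textbf{Stage II.} Using Lemma \ref{halving} with $l=k$, she removes red $k$-cliques from this clean set one after another, until at most $L$ of its vertices are left. Each clique costs fewer than $2^k$ rounds, and no edge meeting $R$ is offered.

\medskip

\textbf{Stage III.} She assigns to the leftover vertices $z$ disjoint sets $R_z\subset R$ of size $2k$. For each $z$, she offers the unclaimed edges from $z$ to $R_z$ in pairs, which takes at most $k$ rounds. Of the $2k$ edges from $z$ to $R_z$, at most one was blue beforehand and at most one stays unclaimed. At least half of the others are now red. So $z$ has $k-1$ red neighbours in $R_z$, and forms a red $k$-clique with them. The vertices still uncovered all lie in $R$ and their number is divisible by $k$, so they too split into red $k$-cliques.

\medskip

Waiter has forced a red $K_k$-factor within $2^{2kL}+2^k\frac nk+kL$ rounds. This completes the proof of Theorem \ref{mainthm}, and so of Theorem \ref{oldthm}.

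\section{An improved upper bound}\label{secsharp}

We now prove Theorem \ref{sharpthm} by speeding up Stage II. Fix $k\geq2$. Call a number $c$ \textit{attainable} if there is an integer $L\geq1$ with the following property: given any clean set $U$, Waiter can, in at most $c|U|$ rounds played inside $U$, force disjoint red $k$-cliques in $U$ covering all but at most $L$ of its vertices.

Stage II shows that $2^k/k$ is attainable. Stages I and III work for every value of $L$, so an attainable $c$ gives a win within $cn+2^{2kL}+kL$ rounds for all multiples $n\geq2^{2kL}$ of $k$. It is therefore enough to find an attainable $c\leq k^32^{k/2}$.

Let $N=\lceil k^22^{k/2}\rceil$ and $M=2^{\binom N2}$. A \textit{block} is a set of $N$ vertices labelled $1,\dots,N$. If Waiter offers the same edge in two identically coloured blocks, then Client's choice makes no difference. Clemens et al.\ \cite{clemens} use such a move to close a triangle. By repeating it, Waiter can reproduce the distribution of a random graph exactly.

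\begin{lemma}\label{simulate}
Given $M$ disjoint clean blocks, Waiter can ensure in $\frac M2\binom N2$ rounds, offering only edges inside blocks, that each graph on $\{1,\dots,N\}$ is the red graph of exactly one block.
\end{lemma}

\begin{proof}
List the pairs of labels as $e_1,\dots,e_{\binom N2}$. Suppose that $j\leq\binom N2$, that $e_1,\dots,e_{j-1}$ are coloured in all blocks, and that each of their colourings occurs in $M/2^{j-1}$ blocks. This number is even, so Waiter can pair up blocks with the same colouring and offer the two copies of $e_j$ in each pair. Afterwards, each colouring of $e_1,\dots,e_j$ occurs in $M/2^j$ blocks. The lemma follows by induction.
\end{proof}

The next lemma is a standard second moment estimate, compare \cite[Chapter 3]{jlr}.

\begin{lemma}\label{packing}
Let $\nu$ be the largest number of vertex-disjoint $k$-cliques in a uniformly random graph on $\{1,\dots,N\}$. Then $\mathbb E\nu\geq\frac{N}{2k^2}$.
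\end{lemma}

\begin{proof}
Let $X$ count the $k$-cliques, and let $Y$ count the ordered pairs of intersecting, possibly equal, $k$-cliques. By Tur\'an's theorem, a graph with $x\geq1$ vertices and $y$ edges has an independent set of size at least $x^2/(x+2y)$. Applied to the intersection graph of the cliques, this gives $X^2\leq\nu Y$. So $(\mathbb EX)^2\leq\mathbb E\nu\,\mathbb EY$ by the Cauchy-Schwarz inequality.

For $1\leq i\leq k$, the proportion of $k$-sets that meet a given $k$-set in exactly $i$ vertices is at most $\binom ki(k/N)^i\leq(k^2/N)^i/i!$. Two $k$-sets meeting in $i$ vertices share $\binom i2$ pairs, and $2^{\binom i2}\leq(2^{k/2})^{i-1}\leq(N/k^2)^{i-1}$. Hence
$$\frac{\mathbb EY}{(\mathbb EX)^2}\leq\sum_{i=1}^k\frac1{i!}\Big(\frac{k^2}N\Big)^i2^{\binom i2}\leq\frac{k^2}N\sum_{i=1}^k\frac1{i!}\leq\frac{2k^2}N,$$
and the lemma follows.
\end{proof}

\begin{claim}\label{iterate}
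If $c$ is attainable, then so is $\frac N4+\big(1-\frac1{2k}\big)c$.
\end{claim}

\begin{proof}
Let $L$ be the integer associated with $c$, and let $U$ be clean. Waiter sets aside fewer than $MN$ vertices of $U$, divides the rest into groups of $M$ blocks, and applies Lemma \ref{simulate} to every group. This takes at most $\frac N4|U|$ rounds. By Lemma \ref{packing}, we can now choose disjoint red $k$-cliques covering at least a $\frac1{2k}$ fraction of the vertices in the blocks.

For $1\leq i\leq N$, let $U_i$ be the set of uncovered vertices with label $i$. Its vertices lie in different blocks, so $U_i$ is clean. Waiter plays the strategy for $c$ on each $U_i$ in turn, using at most $c\sum_i|U_i|\leq\big(1-\frac1{2k}\big)c|U|$ further rounds. At most $MN+NL$ vertices of $U$ stay uncovered, and this bound does not depend on $U$.
\end{proof}

Starting from $2^k/k$ and applying Claim \ref{iterate} repeatedly, we obtain attainable numbers converging to $kN/2$. Since $kN/2<k^32^{k/2}$, one of them is at most $k^32^{k/2}$, and Theorem \ref{sharpthm} follows.

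\section{Conclusion}\label{secconclusion}

By Theorems \ref{mainthm} and \ref{sharpthm}, the game lasts $2^{k/2+O(\log k)}n$ rounds once $n$ is large in terms of $k$. In particular, random play is optimal for Client up to a factor polynomial in $k$. A gap of order $k^3$ remains between the two bounds. We have not tried to optimise the estimates in section \ref{secsharp}, and it would be interesting to find the correct polynomial factor.

\begin{thebibliography}{10}

\bibitem{beck}
J.~Beck.
Positional games and the second moment method.
\textit{Combinatorica}, 22:169--216, 2002.

\bibitem{beckbook}
J.~Beck.
\textit{Combinatorial Games: Tic-Tac-Toe Theory}.
Cambridge University Press, 2008.

\bibitem{clemens}
D.~Clemens, P.~Gupta, F.~Hamann, A.~Haupt, M.~Mikala\v{c}ki, and Y.~Mogge.
Fast strategies in Waiter-Client games.
\textit{Electron. J. Combin.}, 27(3):P3.57, 2020.

\bibitem{csoka}
E.~Cs\'oka and A.~Pongr\'acz.
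Finding cliques and dense subgraphs using edge queries.
arXiv:2310.06826, 2023.

\bibitem{triangle}
V.~Dvo\v{r}\'ak.
Waiter-Client triangle-factor game on the edges of the complete graph.
arXiv:2103.00066, 2021.

\bibitem{dvorak}
V.~Dvo\v{r}\'ak.
Waiter-Client clique-factor game.
arXiv:2202.00413, 2022.

\bibitem{feige}
U.~Feige, D.~Gamarnik, J.~Neeman, M.~Z. R\'acz, and P.~Tetali.
Finding cliques using few probes.
\textit{Random Structures Algorithms}, 56(1):142--153, 2020.

\bibitem{hkss}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c, and T.~Szab\'o.
\textit{Positional Games}.
Birkh\"auser, 2014.

\bibitem{jlr}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\textit{Random Graphs}.
Wiley, 2000.

\bibitem{kruskal}
J.~B. Kruskal.
On the shortest spanning subtree of a graph and the traveling salesman problem.
\textit{Proc. Amer. Math. Soc.}, 7:48--50, 1956.

\end{thebibliography}

\end{document}
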